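\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\Seq}[1]{\langle #1 \rangle}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\CH}{\mathrm{CH}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Rigid normal Souslin trees]{Rigid normal Souslin trees and the number of their generic branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show under $\diamondsuit$ that if some Souslin tree adds a Kurepa tree, then there is a normal Souslin tree $S$ which forces that $S$ is Kurepa and that $S\rest X$ is rigid for every uncountable $X\subseteq\omega_1$. Under $\diamondsuit$ we also determine how many branches a normal Souslin tree which is rigid on clubs can add to itself. The assumption $\diamondsuit$ cannot be omitted: it is consistent that normal almost Kurepa Souslin trees exist and that each of them has a nontrivial automorphism on a club.
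\end{abstract}

\maketitle

\section{Introduction}

A Souslin tree is called \emph{almost Kurepa} if it becomes a Kurepa tree after forcing with itself. Such trees were obtained by Jensen from $\diamondsuit^+$ (see \cite{DJ}), by Jech by forcing \cite{Jech}, and by Bilaniuk from $\diamondsuit$ and a Kurepa tree \cite{Bil}. In these examples, automorphisms produce the many branches. Fuchs and Hamkins \cite{FH} studied how rigidity restricts the number of generic branches. Fuchs \cite{Fuchs} constructed a rigid almost Kurepa Souslin tree and raised questions about trees which are \emph{rigid on clubs}, meaning that no restriction to a club of levels has a nontrivial automorphism. In response, Lamei Ramandi \cite{LR} proved the consistency with $\GCH$ of an almost Kurepa Souslin tree $S$ which is rigid on clubs after forcing with $S$.

The tree in \cite{LR} is a generic dense subset of a tree with many isomorphic cones. Its regular open algebra is therefore not rigid, and its nodes of limit height are not determined by their predecessors. So it is not normal, whereas normality is part of the definition of a Souslin tree in \cite{FH}. We obtain a normal tree, and we obtain it from $\diamondsuit$ and a hypothesis which is also necessary.

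Call $S$ \emph{strongly rigid} if for all uncountable $X\subseteq\omega_1$ and all incomparable $x,y\in S$, there is no embedding of $S_x\rest X$ into $S_y$. For normal $S$, this implies that the identity is the only embedding of $S\rest X$ into itself (Lemma \ref{strong}).

\begin{thm}\label{main}
Assume $\diamondsuit$. The following are equivalent, and they hold if there is a Kurepa tree.
\begin{enumerate}
\item Some Souslin tree forces that there is a Kurepa tree.
\item There is an almost Kurepa Souslin tree.
\item There is a normal Souslin tree $S$ such that $\Vdash_S$ ``$S$ is Kurepa and strongly rigid''.
\end{enumerate}
\end{thm}

\noindent
In particular, (3) holds in $L$. Krueger and Stejskalov\'a \cite{KS} used an inaccessible cardinal to produce a model of $\diamondsuit$ with an almost Kurepa Souslin tree and no Kurepa tree. So (3) is also consistent with the failure of Kurepa's hypothesis. Our construction controls the branches exactly, which gives the following.

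\begin{thm}\label{count}
Assume $\diamondsuit$. For every cardinal $\lambda\geq1$ the following are equivalent.
\begin{enumerate}
\item There is a normal Souslin tree $S$ such that $\Vdash_S$ ``$S$ is strongly rigid and has exactly $\lambda$ branches''.
\item There is a normal Souslin tree $S$ which is rigid on clubs such that $\Vdash_S$ ``$S$ has exactly $\lambda$ branches''.
\item Either $\lambda=1$, or $\lambda$ is infinite and some Souslin tree forces that there is an $\omega_1$-tree with exactly $\lambda$ branches.
\end{enumerate}
\end{thm}

\noindent
Thus under $\diamondsuit$ the values $1,\aleph_0,\aleph_1$ always occur, and no finite value above $1$ does. One would like to remove $\diamondsuit$ from Theorem \ref{main}. This is impossible, even if rigidity is required only in the ground model.

\begin{thm}\label{indep}
It is consistent relative to $\ZFC$ that there are a Kurepa tree and a normal almost Kurepa Souslin tree, but no normal almost Kurepa Souslin tree is rigid on clubs.
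\end{thm}

\noindent
$\CH$ fails in our model, and we do not know whether $\CH$ can replace $\diamondsuit$ in Theorem \ref{main}. If normality is dropped and only automorphisms are considered, then no extra assumption is needed.

\begin{prop}\label{prop}
Every normal Souslin tree $T$ has a dense subset $S$ such that $\Vdash_S$ ``$S$ is rigid on clubs''. If $T$ is almost Kurepa, so is $S$.
\end{prop}

The branches in Theorem \ref{main} come from endomorphisms which are nowhere injective. Rigid Souslin trees with nontrivial epimorphisms were studied by Montalvo Ballesteros \cite{MB}, and quotients of Souslin trees by Scharfenberger-Fabian \cite{SF}. Bilaniuk's construction is the precedent for using a Kurepa tree together with $\diamondsuit$. Krueger \cite{Kr} obtained Kurepa trees with a related rigidity property by forcing with a countable support power of a free Souslin tree, rather than with the tree itself.

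Section \ref{sec:normal} contains the proof of Proposition \ref{prop} and some lemmas on normal trees. We construct the tree $S$ in Section \ref{sec:tree}, and we prove Theorems \ref{main} and \ref{count} in Section \ref{sec:rigid}. Theorem \ref{indep} is proved in Section \ref{sec:model}.

We use the following notation. An \emph{$\omega_1$-tree} has height $\omega_1$ and countable levels. We write $T(\alpha)$ for level $\alpha$ of $T$, $T(<\alpha)$ for the union of the earlier levels, $T\rest X$ for the union of the levels in $X$, and $T_x$ for the cone $\{t:x\leq t\}$. The predecessor of $t$ in level $\alpha$ is $t\rest\alpha$. The tree $T\otimes T$ consists of the pairs of nodes of equal height. A \emph{branch} is a chain $b$ which meets every level, and $b(\alpha)$ is its node in level $\alpha$. An \emph{embedding} is an injection $e$ such that $s<t\Longleftrightarrow e(s)<e(t)$; it need not preserve heights. A tree is \emph{pruned} if every node has extensions in all higher levels. All Souslin trees are assumed to be pruned. A pruned tree is \emph{normal} if it has a root, every node has at least two immediate successors, and distinct nodes of the same limit height have different sets of predecessors. The letter $\theta$ denotes a sufficiently large regular cardinal.

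\section{Normality and rigidity on clubs}\label{sec:normal}

\begin{proof}[Proof of Proposition \ref{prop}]
Fix pairwise disjoint stationary sets $E_x$, for $x\in T$, consisting of limit ordinals above $\Ht(x)$. Form $S$ by deleting each node $t$ such that $\Ht(t)\in E_x$ for some $x<t$. All successor levels of $T$ are kept. So $S$ is a dense Souslin subtree, and in every extension its branches correspond to those of $T$. For limit $\delta$, the level $S(\delta)$ consists of the remaining nodes of $T(\delta)$ and the immediate successors of the deleted ones. Hence $s\in S(\delta)$ shares its set of predecessors with another node iff $\delta\in E_x$ for some $x<s$.

Suppose that, after forcing with $S$, an automorphism of $S\rest C$ sends $x$ to $y\neq x$. Then $x$ and $y$ are incomparable. Since $E_x$ is still stationary, it contains a limit point $\delta$ of $C$. Every node of $S(\delta)$ above $x$ shares its predecessors in $S\rest C$ with another node, and no node of $S(\delta)$ above $y$ does. This is a contradiction.
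\end{proof}

\begin{lem}\label{strong}
If $S$ is normal and strongly rigid and $X\subseteq\omega_1$ is uncountable, then every embedding $e:S\rest X\longrightarrow S\rest X$ is the identity.
\end{lem}
\begin{proof}
By strong rigidity, $e(u)$ is comparable with $u$ for every $u$. Embeddings do not lower heights, so $e(u)\geq u$. If $e(u)>u$, choose $u'>u$ different from $e(u)$ and of the same height as $e(u)$. Then $e(u')>e(u)$, so $e(u')$ is incomparable with $u'$, which is impossible.
\end{proof}

We will use the next standard fact freely. It also applies to restrictions of trees to clubs.

\begin{fact}\label{fact}
Let $T$ be a pruned $\omega_1$-tree with no uncountable antichain. Let $N\prec H_\theta$ be countable, $T\in N$ and $\delta=N\cap\omega_1$.
\begin{enumerate}
\item Every dense open $D\subseteq T$ contains a level of $T$, and a level below $\delta$ if $D\in N$. Hence $T$ adds no countable sequences of ground model sets, and every branch of $T$ is generic.
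\item Every uncountable downward closed $Z\subseteq T$ contains a cone. If $Z\in N$ and $t\in Z\cap T(\delta)$, then $T_x\subseteq Z$ for some $x<t$.
\end{enumerate}
\end{fact}

\noindent
Here (2) follows by applying (1) to $\{x: x\notin Z\text{ or }T_x\subseteq Z\}$.

For a club $C$, a \emph{homomorphism} $\rho:T\rest C\longrightarrow A\rest C$ is an increasing map which preserves heights. We abbreviate $\rho[T_x\rest C]$ to $\rho[T_x]$.

\begin{lem}\label{hom}
Let $T$ and $A$ be normal Souslin trees.
\begin{enumerate}
\item If $\dot a$ is a $T$-name for a branch of $A$, there are a club $C$ and a homomorphism $\rho:T\rest C\longrightarrow A\rest C$ such that $t\Vdash\rho(t)\in\dot a$ for all $t\in T\rest C$.
\item If $\rho:T\rest C\longrightarrow A\rest C$ is a homomorphism and $x\in T$, then $\rho[T_x]$ contains a cone of $A\rest C$.
\item If in addition $\rho$ is injective on $T_x\rest C$, then for some $x'\in T_x\rest C$ it maps $T_{x'}\rest C$ isomorphically onto $A_{\rho(x')}\rest C$.
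\end{enumerate}
\end{lem}
\begin{proof}
Let $C$ be the club of limit ordinals $\delta$ such that, for each $\alpha<\delta$, some level below $\delta$ consists of nodes deciding $\dot a(\alpha)$. For $\delta\in C$, every node of $T(\delta)$ decides $\dot a(\delta)$, because $A$ is normal. This gives (1). The set $\rho[T_x]$ is uncountable and downward closed in $A\rest(C\setminus\Ht(x))$, which gives (2). For (3), choose $x'\geq x$ with $A_{\rho(x')}\rest C\subseteq\rho[T_x]$. If $u\geq x$ and $\rho(u)\geq\rho(x')$, then $u\geq x'$ by injectivity.
\end{proof}

\begin{lem}\label{finite}
Let $S$ be a normal Souslin tree which is rigid on clubs. If $\Vdash_S$ ``$S$ has at least two branches'', then $\Vdash_S$ ``$S$ has infinitely many branches''.
\end{lem}
\begin{proof}
Apply Lemma \ref{hom} to a name for a branch different from the generic one, obtaining $f:S\rest C\longrightarrow S\rest C$. Let $b$ be generic. In $V[b]$ every branch $c$ of $S\rest C$ is $V$-generic, so $f[c]\neq c$. If there are only finitely many branches, then $f^n[c]=c$ for some $c$ and $n\geq1$. By genericity there is $x\in c$ such that $f(x)\neq x$ and $f^n$ is the identity on $S_x\rest C$. So $f$ is injective on $S_x\rest C$. By Lemma \ref{hom}(3), two distinct nodes of some height $\gamma\in C$ have isomorphic cones in $S\rest C$. Exchanging these cones is a nontrivial automorphism of $S\rest(C\setminus\gamma)$ in $V$, a contradiction.
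\end{proof}

\section{A Souslin tree with many endomorphisms}\label{sec:tree}

In this section and the next we assume $\diamondsuit$. Fix a pruned $\omega_1$-tree $R$ which has a root and no uncountable antichain. We allow $R=\omega_1$. Fix also an $R$-name $\dot K$ for a downward closed, possibly empty, subset of ${}^{<\omega_1}\omega$ with countable levels. A branch of $\dot K$ means a function $c:\omega_1\longrightarrow\omega$ whose proper initial segments are all in $\dot K$.

For $r\in R(\alpha)$ let
\[
L_r=\{k\in{}^\alpha\omega: r\nVdash k\notin\dot K\}.
\]
Level $\alpha$ of $\dot K$ is decided by the members of a countable maximal antichain, so $L_r$ is countable. If $k\in L_r$ and $\beta<\alpha$, then $k\rest\beta\in L_{r\rest\beta}$. We will let the elements of the sets $L_r$ act on the levels of $S$.

\begin{defn}
Let $L$ be a countable set. An \emph{$L$-forest} is a countable set $Y$ with maps $x\mapsto xk$ from $Y$ to $Y$, for $k\in L$, with the following property. The graph which has one edge between $x$ and $xk$ for each pair $(x,k)$ has no loops, multiple edges or cycles. The forest is \emph{rich} if it has infinitely many components and, for all $x\in Y$ and $k\in L$, there are infinitely many $y$ with $yk=x$.
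\end{defn}

Rich $L$-forests exist: start with infinitely many points, and in $\omega$ steps attach all the required neighbors as new points. We call the step from $x$ to $xk$ \emph{forward} and the opposite step \emph{backward}. A \emph{word} is a finite sequence $w=\Seq{k_1,\dots,k_n}$ from $L$, and $xw$ means $xk_1\cdots k_n$. In a forest, a walk without backtracking is determined by its endpoints. This gives two facts.
\begin{enumerate}
\item[(F1)] If $xw=xw'$, then $w=w'$. In particular, if $y=xw$ and $x=yw'$, then $x=y$.
\item[(F2)] If $y\neq y'$, $yk=y'k$, and $w$ does not begin with $k$, then $yw\neq y'w$.
\end{enumerate}
For (F2), compare the two walks which go backward from $yk$ to $y$ and to $y'$, and then forward along $w$.

Fix pairwise disjoint sets $S^r$, for $r\in R$, as follows. If $r$ is the root, $S^r$ is a single point on which $L_r$ acts trivially. Otherwise $S^r$ is a rich $L_r$-forest. Level $\alpha$ of our tree will be
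\[
S(\alpha)=\bigcup_{r\in R(\alpha)}S^r,
\]
and it remains to define the order. We do this by recursion, so that the following hold whenever $r\in R(\beta)$ and $\alpha<\beta$.
\begin{enumerate}
\item[(a)] If $s\in S^r$, then $s\rest\alpha\in S^{r\rest\alpha}$, and $(sk)\rest\alpha=(s\rest\alpha)(k\rest\alpha)$ for all $k\in L_r$.
\item[(b)] Every $u\in S^{r\rest\alpha}$ has extensions in infinitely many components of $S^r$.
\item[(c)] If $s\in S^r$, $k\in L_r$, $u\in S^{r\rest\alpha}$ and $u(k\rest\alpha)=s\rest\alpha$, then there are infinitely many $y\in S^r$ with $y>u$ and $yk=s$.
\end{enumerate}
For a word $w$, we write $w\rest\alpha$ for the word obtained by restricting each letter to $\alpha$.

We may assume that $R$ and $S$ are subsets of $H_{\omega_1}$. By $\diamondsuit$, and a bijection between $\omega_1$ and $H_{\omega_1}$, there is a sequence $\Seq{F_\delta:\delta<\omega_1}$ of elements of $H_{\omega_1}$ with this property. For every $F\subseteq H_{\omega_1}$ and $z\in H_\theta$ there is a countable $N\prec H_\theta$ such that $F,z\in N$ and $F\cap N=F_{N\cap\omega_1}$. We say that such an $N$ \emph{guesses} $F$. When we choose a guessing model, it is understood to contain all the objects and names under discussion.

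Suppose $0<\delta<\omega_1$ and the order on $S(<\delta)$ has been defined.

\begin{defn}
A condition in $P_\delta$ is a function $h$, together with a height $\alpha_h<\delta$, such that:
\begin{enumerate}
\item $\dom(h)$ is a finite subset of $S(\delta)$ whose intersection with each component is connected or empty;
\item if $x\in\dom(h)\cap S^r$, then $h(x)\in S^{r\rest\alpha_h}$;
\item if $x$ and $xk$ are in $\dom(h)$, then $h(xk)=h(x)(k\rest\alpha_h)$.
\end{enumerate}
We let $h'\leq h$ if $\alpha_{h'}\geq\alpha_h$, $\dom(h')\supseteq\dom(h)$, and $h'(x)\geq h(x)$ for all $x\in\dom(h)$. If also $\dom(h')=\dom(h)$, we call $h'$ a \emph{lift} of $h$ to $\alpha_{h'}$.
\end{defn}

\begin{lem}\label{lift}
Let $h\in P_\delta$ and $\alpha_h\leq\beta<\delta$.
\begin{enumerate}
\item Every $x\in S(\delta)$ is in the domain of an extension of $h$.
\item If $x\in\dom(h)\cap S^r$ and $h(x)\leq s\in S^{r\rest\beta}$, then $h$ has a lift $h'$ to $\beta$ with $h'(x)=s$. Lifts to $\beta$ can be chosen independently on different components.
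\end{enumerate}
\end{lem}
\begin{proof}
For (1), we may start a new component with any value in the appropriate set $S^{r\rest\alpha_h}$. Otherwise we add the points of the path to $x$ one at a time. Each new point is joined to the current domain by exactly one edge. After a forward step its value is determined. After a backward step a suitable value exists by richness, or trivially if $\alpha_h=0$.

For (2), assume $\beta>\alpha_h$. Put $h'(x)=s$ and move outward from $x$ through its component in $\dom(h)$. Use (a) at forward steps and (c) at backward steps. There are no cycles, so no conflict arises. In each other component, choose a first value by (b) and proceed in the same way. No requirement involves two components.
\end{proof}

Choose a countable $M_\delta\prec H_{\omega_1}$ containing $F_\delta$, the tree $S(<\delta)$, the tree $R(<\delta+1)$, and the assignment of $L_r$ and $S^r$, with its operations, to the nodes of the latter tree. Then $M_\delta$ is transitive and $P_\delta\in M_\delta$. Let $G_\delta\subseteq P_\delta$ be an $M_\delta$-generic filter. For $x\in S(\delta)$ and $\alpha<\delta$, define
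\[
x\rest\alpha=h(x)\rest\alpha,
\]
where $h\in G_\delta$ is such that $x\in\dom(h)$ and $\alpha_h\geq\alpha$. Such an $h$ exists by Lemma \ref{lift}, and the result does not depend on it.

We check the three requirements for $\beta=\delta$. Requirement (a) follows from the definition of $P_\delta$ and (a) below $\delta$. For (b), let $\alpha_h\geq\alpha$. In any component of $S^r$ which misses $\dom(h)$, we can add a point to $\dom(h)$ and give it a value $\geq u$, using (b) below $\delta$. So (b) holds by genericity. For (c), let $h$ be a condition with $\alpha_h\geq\alpha$ and $h(s)\rest\alpha=u(k\rest\alpha)$. By (c) below $\delta$, there is $u'\geq u$ in $S^{r\rest\alpha_h}$ with $u'(k\rest\alpha_h)=h(s)$. For each of the infinitely many $y\notin\dom(h)$ with $yk=s$, the function $h\cup\{(y,u')\}$ is a condition. So (c) also holds by genericity. This completes the construction of $S$.

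The next lemma says that the forest operations are the only way to compute one node of a limit level from independent nodes of that level.

\begin{defn}
Let $\delta$ be a limit ordinal and $z_1,\dots,z_n,v\in S(\delta)$. A set $F$ \emph{reads $v$ from $z_1,\dots,z_n$} if
\[
\{y:(s_1,\dots,s_n,y)\in F\text{ for some }s_1<z_1,\dots,s_n<z_n\}
\]
is a cofinal subset of $\{y\in S:y<v\}$.
\end{defn}

\begin{lem}\label{read}
Suppose $F\in M_\delta$ reads $v$ from $z_1,\dots,z_n$. Then the component of $v$ meets $\{z_1,\dots,z_n\}$. If it meets this set in a single point $z$, then $v=zw$ for some word $w$.
\end{lem}
\begin{proof}
Some $h\in G_\delta$ forces over $M_\delta$ that $F$ reads $v$ from $z_1,\dots,z_n$. We may assume that all these nodes are in $\dom(h)$. Let $B$ be the component of $v$, and suppose the conclusion fails. We first find two lifts $h_0,h_1$ of $h$ to the same $\beta$ such that $h_0(v)\neq h_1(v)$, while $h_0$ and $h_1$ agree outside $B$ and at every $z_i$.

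If $B$ contains no $z_i$, this follows from (b) and Lemma \ref{lift}. Otherwise $B$ meets $\{z_1,\dots,z_n\}$ in a single point $z$, and the path from $z$ to $v$ has a backward step. This path lies in $\dom(h)$. Say its last backward step goes from $yk$ to $y$. Then $v=yw$, where $w$ does not begin with $k$. Since $\delta$ is a limit ordinal, we can choose $\beta$ with $\alpha_h<\beta<\delta$ such that $w\rest\beta$ does not begin with $k\rest\beta$. Construct two lifts by moving outward from $z$, as in Lemma \ref{lift}. Make the same choices along the path up to $yk$, and use (c) to make different choices at $y$. Make the same choices outside $B$. By (F2),
\[
h_0(v)=h_0(y)(w\rest\beta)\neq h_1(y)(w\rest\beta)=h_1(v).
\]

Now $h_0$ forces that $F$ reads $v$. So there are $h_0'\leq h_0$ and $(s_1,\dots,s_n,y')\in F$ such that $y'\geq h_0(v)$ and $s_i\leq h_0'(z_i)$ for all $i$. By Lemma \ref{lift}, $h_1$ has a lift $h_1'$ which agrees with $h_0'$ at every $z_i$. Indeed, we can copy $h_0'$ outside $B$, and inside $B$ at most one value is prescribed. Then $h_1'$ forces $y'<v$, and hence $v\rest\beta=h_0(v)$. But it also forces $v\rest\beta=h_1(v)$, a contradiction.
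\end{proof}

For $r\in R(\delta)$ let $S^{<r}=\bigcup_{\alpha<\delta}S^{r\rest\alpha}$.

\begin{lem}\label{meet}
Let $\delta$ be a limit ordinal and $r\in R(\delta)$. If $D\in M_\delta$ is a dense subset of $S^{<r}$, then every node of $S^r$ is above an element of $D$.
\end{lem}
\begin{proof}
For $x\in S^r$, the set of $h$ with $h(x)\in D$ is dense in $P_\delta$ by Lemma \ref{lift}, and it belongs to $M_\delta$.
\end{proof}

\begin{lem}\label{Souslin}
$S$ is a normal Souslin tree.
\end{lem}
\begin{proof}
$S$ has a root and countable levels. By (b), it is pruned and every node has infinitely many immediate successors. Suppose $u,v\in S(\delta)$ have the same predecessors, where $\delta$ is a limit ordinal. The diagonal of $S(<\delta)$ reads each of them from the other. By Lemma \ref{read} and (F1), $u=v$. So $S$ is normal.

Let $D\subseteq S$ be dense open. Let $N$ guess $D$, and put $\delta=N\cap\omega_1$. Fix $r\in R(\delta)$ and $s\in S^{<r}$, say $s\in S^{r_0}$. The set of $r'\geq r_0$ such that $S^{r'}$ contains an element of $D$ above $s$ belongs to $N$. By (a) and (b), it is dense open in $R_{r_0}$. So it contains $r\rest\alpha$ for some $\alpha<\delta$. This shows that $F_\delta\cap S^{<r}$ is dense in $S^{<r}$. By Lemma \ref{meet}, $S^r\subseteq D$. Hence $S(\delta)\subseteq D$. It follows that every maximal antichain is countable. Since every node splits, there is no uncountable chain either.
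\end{proof}

\section{Rigidity and the generic branches of $S$}\label{sec:rigid}

We keep the notation of the previous section.

\begin{lem}\label{rigid}
$\Vdash_S$ ``$S$ is strongly rigid''.
\end{lem}
\begin{proof}
Suppose $x,y$ are incomparable, and $t_0$ forces that $\dot X\subseteq\omega_1$ is uncountable and $\dot e:S_x\rest\dot X\longrightarrow S_y$ is an embedding. Let $N$ guess
\[
F=\{(t',s,s'):t'\geq t_0\text{ and }t'\Vdash\dot e(s)=s'\},
\]
and put $\delta=N\cap\omega_1$. Choose $t\in S(\delta)$ above $t_0$. By (b), choose $u\in S(\delta)$ above $x$ and outside the component of $t$.

Let $b$ be a generic branch containing $t$, and let $e,X$ be the interpretations of the names. Every dense open subset of $S$ in $N$ contains a predecessor of $t$. Therefore:
\begin{enumerate}
\item $(X\cap\delta)\setminus\Ht(x)$ has order type $\delta$;
\item $e$ maps $\dom(e)\cap S(<\delta)$ into $S(<\delta)$;
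\item for $s,s'\in S(<\delta)$, $e(s)=s'$ iff $(t',s,s')\in F_\delta$ for some $t'<t$.
\end{enumerate}
Let $I=\{s\in\dom(e):s<u\}$. Then $I$ is cofinal below $u$, and $e[I]$ is a chain in $S(<\delta)$ of order type $\delta$. Pick $u'\geq u$ in $\dom(e)$. As $e(u')$ is above $e[I]$, its height is at least $\delta$. Put $v=e(u')\rest\delta$. Then $v>y$, and $e[I]$ is cofinal below $v$. So $F_\delta$ reads $v$ from $t,u$.

If $s\in\dom(e)$ and $e(s)<v$, then $e(s)<e(s^*)$ for some $s^*\in I$, and so $s\in I$. Hence the relation obtained from $F_\delta$ by exchanging the last two coordinates reads $u$ from $t,v$. Both statements about reading are absolute to $V$.

The component of $u$ does not contain $t$. By Lemma \ref{read} it contains $v$, and $u=vw$ for some word $w$. Applying Lemma \ref{read} to the reading of $v$ from $t,u$, we get $v=uw'$ for some word $w'$. By (F1), $u=v$. This is impossible, since $u>x$ and $v>y$.
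\end{proof}

A generic branch $b$ of $S$ determines a branch $\bar b$ of $R$ by the requirement $b(\alpha)\in S^{\bar b(\alpha)}$. By Fact \ref{fact}, $\bar b$ is generic. Let $K$ be the interpretation of $\dot K$ by $\bar b$. For $c:\omega_1\longrightarrow\omega$ in $V[b]$ we have
\begin{equation}\label{branchK}
c\text{ is a branch of }K\iff c\rest\alpha\in L_{\bar b(\alpha)}\text{ for all }\alpha<\omega_1.
\end{equation}
The forward implication is clear. For the converse, given $\beta$, choose $\alpha\geq\beta$ such that $\bar b(\alpha)$ decides whether $c\rest\beta\in\dot K$. Since $c\rest\alpha\in L_{\bar b(\alpha)}$ and $\dot K$ is forced to be downward closed, the decision is positive.

\begin{lem}\label{words}
In $V[b]$, the branches of $S$ are in bijection with the finite sequences of branches of $K$.
\end{lem}
\begin{proof}
For a finite sequence $w$ of branches of $K$, let
\[
bw=\{b(\alpha)(w\rest\alpha):\alpha<\omega_1\}.
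\]
This is a branch of $S$ by (a) and \eqref{branchK}. The map $w\mapsto bw$ is injective by (F1).

Let $\dot d$ be a name for a branch of $S$, with interpretation $d$. Suppose $N$ guesses $\{(s,y):s\Vdash y\in\dot d\}$, and put $\delta=N\cap\omega_1$. Then $F_\delta$ reads $d(\delta)$ from $b(\delta)$. By Lemma \ref{read}, $d(\delta)=b(\delta)w_\delta$ for some word $w_\delta$ over $L_{\bar b(\delta)}$. There are unboundedly many such $\delta$. If $\gamma<\delta$ are two of them, then $w_\delta\rest\gamma=w_\gamma$ by (a) and (F1). So the words all have the same length, and their letters cohere. By \eqref{branchK}, their letterwise union is a finite sequence $w$ of branches of $K$, and $d=bw$.
\end{proof}

\begin{lem}\label{nonew}
Every branch of $K$ in $V[b]$ belongs to $V[\bar b]$.
\end{lem}
\begin{proof}
Suppose $t_0$ forces that $\dot c$ is a counterexample. Let
\[
F=\{(s,k):s\geq t_0\text{ and }s\Vdash k\subset\dot c\}.
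\]
For $s\geq t_0$, say $s\in S^{r_0}$, let $E_s$ be the set of $r'\geq r_0$ with the following property: there are $s_0,s_1\geq s$ in $S^{r'}$ and incomparable $k_0,k_1$ with $(s_0,k_0),(s_1,k_1)\in F$. By (b), $E_s$ is open.

We claim that $E_s$ is dense in $R_{r_0}$. Otherwise, by (b), there is a generic $b$ containing $s$ such that $\bar b$ misses $E_s$. Consider all $k$ such that $(s',k)\in F$ for some $s'\geq s$ in $\bigcup_\alpha S^{\bar b(\alpha)}$. By (b), these $k$ are pairwise comparable. They include all proper initial segments of the interpretation of $\dot c$. So that interpretation is in $V[\bar b]$, contrary to the choice of $t_0$.

Let $N$ guess $F$, and put $\delta=N\cap\omega_1$. Choose $t\in S(\delta)$ above $t_0$, say $t\in S^r$. For $k\in L_r$, let $D_k$ consist of those $s\in S^{<r}$ which are incomparable with $t_0$ or satisfy $(s,k')\in F_\delta$ for some $k'\nsubseteq k$. Then $D_k\in M_\delta$. If $s\in S^{<r}$ and $s\geq t_0$, then $E_s\in N$ contains a predecessor of $r$. The witnesses can be chosen in $N$, and one of $k_0,k_1$ is not an initial segment of $k$. Thus $D_k$ is dense in $S^{<r}$.

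By Lemma \ref{meet}, $t$ is above an element of $D_k$. So $t$ forces $k'\subset\dot c$ for some $k'\nsubseteq k$ of length less than $\delta$. As $k\in L_r$ was arbitrary, $t\Vdash\dot c\rest\delta\notin L_r$. This contradicts \eqref{branchK}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{count}]
Every $\omega_1$-tree can be replaced by a downward closed subset of ${}^{<\omega_1}\omega$ with countable levels and the same number of branches. To do this, enumerate each level by natural numbers, replace each node by the sequence of the numbers of the nodes below or equal to it, and close downward. Also, by passing to a cone, we may assume that a given Souslin tree has a root.

By Lemmas \ref{Souslin}, \ref{rigid}, \ref{words} and \ref{nonew}, the tree $S$ built from $R$ and $\dot K$ is a normal Souslin tree which is strongly rigid in $V[b]$. If $K$ has no branch in $V[\bar b]$, then $S$ has exactly one branch in $V[b]$. If $K$ has infinitely many branches in $V[\bar b]$, then $S$ has the same number in $V[b]$. Note that all cardinals are preserved.

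This proves (1)$\Rightarrow$(3) in Theorem \ref{main}, and (3)$\Rightarrow$(2)$\Rightarrow$(1) is trivial. If there is a Kurepa tree, take $R=\omega_1$.

It also proves (3)$\Rightarrow$(1) in Theorem \ref{count}, where for $\lambda=1$ we take $R=\omega_1$ and $K=\emptyset$. The implication (1)$\Rightarrow$(2) follows from Lemma \ref{strong}. Finally, assume (2) with $\lambda>1$. Then $\lambda$ is infinite by Lemma \ref{finite}, and $S$ itself witnesses (3).
\end{proof}

\section{A model without rigid almost Kurepa trees}\label{sec:model}

We start with $V=L$. The first step adds a Souslin tree together with an action of a free group, using a version of Jech's forcing \cite{Jech} (compare \cite[Section 3]{LR}). The second step specializes the trees to which this Souslin tree adds no branch. Specializing while preserving one Souslin tree is a familiar technique; see \cite{AS,Larson}.

Let $\Gamma$ be the free group generated by the set $\omega_2$. For $Y\subseteq\omega_2$, let $\Gamma_Y$ be the subgroup generated by $Y$.

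\begin{defn}
A condition $p\in Q$ consists of:
\begin{enumerate}
\item an ordinal $\alpha_p<\omega_1$ and a nonempty countable downward closed set $T^p\subseteq{}^{\leq\alpha_p}\omega$, such that every $t\in T^p$ of length less than $\alpha_p$ has an extension of length $\alpha_p$ in $T^p$, and $t^\frown n\in T^p$ for all $n\in\omega$;
\item a countable set $I_p\subseteq\omega_2$ and an action of $\Gamma_{I_p}$ on $T^p$ by automorphisms.
\end{enumerate}
We let $q\leq p$ if $T^q$ end-extends $T^p$, $I_q\supseteq I_p$, and the action of $q$ extends that of $p$.
\end{defn}

Since $\Gamma$ is free, the action is given by an arbitrary choice of one automorphism for each $\xi\in I_p$. The poset $Q$ is $\sigma$-closed. Indeed, if the union of a descending sequence has limit height, we add a top level consisting of countably many branches which cover the tree and are closed under the action. By $\CH$ and the $\Delta$-system lemma, $Q$ has the $\aleph_2$-cc. We need two more observations.
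\begin{enumerate}
\item[(Q1)] If $u,u'$ are top nodes of $T^p$ above $s$, then some automorphism of $T^p$ sends $u$ to $u'$ and moves only nodes strictly above $s$.
\item[(Q2)] If $I_p\neq\emptyset$, then $p$ has an extension $q$ with $\alpha_q=\alpha_p+1$ and $I_q=I_p$ whose action on the top level is free.
\end{enumerate}
The first is the usual back-and-forth argument on the top nodes above $s$, preserving the heights of meets. For the second, identify $\omega$ with $\Gamma_{I_p}$ and put $g(t^\frown\gamma)=(gt)^\frown(g\gamma)$ for top nodes $t$ of $T^p$.

Let $G\subseteq Q$ be generic and $T=\bigcup_{p\in G}T^p$. Then $T$ is a normal $\omega_1$-tree on which $\Gamma$ acts. By (Q1) and genericity, the action is transitive on each level. By (Q2), each $g\neq1$ moves every node of some level. So for every branch $b$ of $T$, the branches $gb$, for $g\in\Gamma$, are distinct. In $V[G]$ we have $2^{\aleph_1}=\aleph_2$.

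Let $\Sigma$ be the set of countable $Y\subseteq\omega_2$ such that $Y\cap\omega_1$ is an ordinal and $\Gamma_Y$ is transitive on $T(Y\cap\omega_1)$.

\begin{lem}\label{Sigma}
In $V[G]$, $T$ is Souslin and $\Sigma$ is stationary.
\end{lem}
\begin{proof}
Let $p\in Q$. Let $\dot D$ be a name for a dense open subset of $T$, and let $\dot\varphi$ be a name for a function from $[\omega_2]^{<\omega}$ to $\omega_2$. Take a countable $N\prec H_\theta$ containing these objects and $Q$, and a descending $N$-generic sequence $\Seq{p_n:n\in\omega}$ below $p$. Put $Y=N\cap\omega_2$ and $\delta=N\cap\omega_1$. The tree $T'=\bigcup_nT^{p_n}$ has height $\delta$, and $\Gamma_Y$ acts transitively on each of its levels. The set $D'$ of nodes forced into $\dot D$ by some $p_n$ is dense open in $T'$.

Choose a branch $c$ of $T'$ meeting $g^{-1}D'$ for every $g\in\Gamma_Y$. By transitivity, the orbit of $c$ covers $T'$. Adding this orbit as level $\delta$ gives a lower bound of the sequence. It forces that $T(\delta)\subseteq\dot D$, that $Y\in\Sigma$, and that $Y$ is closed under $\dot\varphi$.
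\end{proof}

Say that $g\in\Gamma$ \emph{enters} a set $D\subseteq T\otimes T$ if $\{s:(s,gs)\in D\}$ is dense in $T$.

\begin{lem}\label{enter}
In $V[G]$, if $D\subseteq T\otimes T$ is dense open, then at most $\aleph_1$ elements of $\Gamma$ fail to enter $D$.
\end{lem}
\begin{proof}
Let $\dot D$ be a name for a dense open subset of $T\otimes T$. For each pair $u,v\in{}^{<\omega_1}\omega$, fix a maximal antichain $A_{u,v}$ among the conditions forcing $(u,v)\in\dot D$. Let $Y$ be the union of the sets $I_q$ for $q$ in these antichains. By $\CH$ and the $\aleph_2$-cc, $|Y|\leq\aleph_1$. We show that every $g\notin\Gamma_Y$ is forced to enter $\dot D$.

Write $g=a_n\cdots a_1$ as a reduced word, and fix $i$ such that $a_i=\xi^{\pm1}$ with $\xi\notin Y$. Let $p\in Q$ and $s\in T^p$. By (Q2) we may assume that $g\in\Gamma_{I_p}$ and that the action on the top level of $T^p$ is free. Choose a top node $s_0\geq s$ and put $s_j=a_j\cdots a_1s_0$. The nodes $s_0,\dots,s_n$ are distinct.

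Since $\dot D$ is forced to be dense, there are $q\leq p$, nodes $u\geq s_0$ and $v\geq s_n$ of $T^q$, and $q_0\in A_{u,v}$ such that $q\leq q_0$. Extend $u,v$ to top nodes $u',v'$ of $T^q$. The top nodes
\[
u^*=a_i\cdots a_1u'\quad\text{and}\quad v^*=(a_n\cdots a_{i+1})^{-1}v'
\]
are both above $s_i$. By (Q1), take an automorphism $\sigma$ which sends $u^*$ to $v^*$ and moves only nodes strictly above $s_i$. Obtain $q'$ from $q$ by changing the action of $\xi$ so that $a_i$ acts as $\sigma\circ a_i$. Then $q'\leq p$, because $\sigma$ fixes $T^p$ pointwise. Also $q'\leq q_0$, because $\xi\notin I_{q_0}$.

The change affects $a_i$ only above $s_{i-1}$, and $a_i^{-1}$ only above $s_i$. When $gu'$ is computed, the letter $a_j$ is applied to a node above $s_{j-1}$. The nodes $s_j$ are distinct, and $a_{i+1}\neq a_i^{-1}$ if $i<n$. So only step $i$ uses a changed value. Hence $gu'=v'$ in $q'$, and $q'\Vdash(u,gu)=(u,v)\in\dot D$.
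\end{proof}

By \cite{BMR}, if a tree $U$ has no uncountable chain, then the poset of finite partial specializing functions on $U$ is ccc. In $V[G]$, define a finite support iteration $\Seq{\Pbb_\alpha:\alpha\leq\omega_2}$, with a bookkeeping which presents every tree on $\omega_1$ in the final model at some stage. When $U$ is presented, we force with its specializing poset if $\Vdash_T$ ``$U$ has no uncountable chain''. Otherwise we do nothing.

The specializing poset is absolute, so each iterand is ccc after forcing with $T$. By induction, using the usual $\Delta$-system argument at limits, $\Pbb_\alpha\times T$ is ccc for all $\alpha\leq\omega_2$. Let $W$ be the extension of $V[G]$ by $\Pbb_{\omega_2}$.

\begin{lem}\label{W}
The following hold in $W$.
\begin{enumerate}
\item $T$ is a normal almost Kurepa Souslin tree, and there is a Kurepa tree.
\item $\Sigma$ is stationary.
\item For every dense open $D\subseteq T\otimes T$, at most $\aleph_1$ elements of $\Gamma$ fail to enter $D$.
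\item For every Souslin tree $A$, $\Vdash_T$ ``$A$ has a branch''.
\end{enumerate}
\end{lem}
\begin{proof}
$T$ remains Souslin because $\Pbb_{\omega_2}\times T$ is ccc. Cardinals are preserved, so the action of $\Gamma$ makes $T$ almost Kurepa, and the Kurepa trees of $L$ remain Kurepa. This gives (1). Item (2) holds because ccc forcing preserves stationary subsets of $[\omega_2]^\omega$.

For (3), choose $\alpha<\omega_2$ and a $\Pbb_\alpha$-name $\dot D$ for $D$ which is forced to be dense open. The poset $\Pbb_\alpha$ has a dense subset of size at most $\aleph_1$. For each $q$ in this subset, let $E_q$ be the set of pairs which some extension of $q$ forces into $\dot D$. Each $E_q$ is a dense open set in $V[G]$. By Lemma \ref{enter}, all but at most $\aleph_1$ elements of $\Gamma$ enter every $E_q$. By a density argument, each such element is forced to enter $\dot D$.

Suppose (4) fails for $A$. Since $\Gamma$ is transitive on the levels of $T$, every node of $T$ forces that $A$ has no uncountable chain. This also holds at the stage when a copy of $A$ is presented. So $A$ is special in $W$, which is a contradiction.
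\end{proof}

Theorem \ref{indep} now follows from the next lemma.

\begin{lem}
In $W$, no normal almost Kurepa Souslin tree is rigid on clubs.
\end{lem}
\begin{proof}
Suppose $A$ is a counterexample. Apply Lemma \ref{W}(4) to the cones of $A$, and then Lemma \ref{hom}. We see that for densely many $y\in A$, the cone $A_y$ is covered on a club by the range of a homomorphism from $T$. A maximal antichain of such nodes is countable. So there are a club $C$ and homomorphisms $\rho_n:T\rest C\longrightarrow A\rest C$, for $n\in\omega$, whose ranges cover $A\rest C$.

\begin{claim}\label{overlap}
For every $x\in T$ there are incomparable $s,s'\geq x$ such that $\rho_0[T_s]\cap\rho_0[T_{s'}]$ is uncountable.
\end{claim}
\begin{proof}[Proof of Claim]
Suppose not. There is a club $C'\subseteq C$ of limit ordinals $\delta>\Ht(x)$ such that $\rho_0[T_s]\cap\rho_0[T_{s'}]\subseteq A(<\delta)$ for all incomparable $s,s'\geq x$ in $T(<\delta)$. By normality of $T$, $\rho_0$ is injective on $T_x\rest C'$. By Lemma \ref{hom}(3), some cone $T_{x'}\rest C'$ is isomorphic to a cone $A_y\rest C'$. An element of $\Gamma$ which sends one immediate successor of $x'$ to another induces a nontrivial automorphism of $T_{x'}\rest C'$. Transfer it to $A_y\rest C'$ and extend it by the identity to $A\rest(C'\setminus\Ht(y))$. This contradicts the rigidity of $A$ on clubs.
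\end{proof}

Let $H$ be the set of $h\in\Gamma$ for which there are $n\in\omega$ and $x\in T$ such that $\rho_n(hu)=\rho_n(u)$ for all $u\in T_x\rest C$. Let $D_n$ be the set of $(s,t)\in T\otimes T$ such that $\rho_n(s\rest\gamma)\neq\rho_n(t\rest\gamma)$ for some $\gamma\in C$ with $\gamma\leq\Ht(s)$. This set is open. It is dense because $\rho_n[T_t]$ always contains a cone of $A\rest C$. Each $h\in H$ fails to enter some $D_n$. So $|H|\leq\aleph_1$ by Lemma \ref{W}(3). Put
\[
Z=\{g\in\Gamma:ghg^{-1}\in H\text{ for some }h\in H\setminus\{1\}\}.
\]
Centralizers of nontrivial elements of a free group are cyclic. Hence $|Z|\leq\aleph_1$.

\begin{claim}\label{local}
Let $C'\subseteq C$ be a club and $f:A\rest C'\longrightarrow A\rest C'$ a homomorphism. Then there are $n\in\omega$, $x\in T$ and $g\in Z$ such that $f(\rho_0(v))=\rho_n(gv)$ for all $v\in T_x\rest C'$.
\end{claim}
\begin{proof}[Proof of Claim]
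By Lemma \ref{W}(2), choose a countable $N\prec H_\theta$ containing all the objects above, with $N\cap\omega_2\in\Sigma$. Put $\delta=N\cap\omega_1$. Then $\delta\in C'$, and $\Gamma\cap N$ is transitive on $T(\delta)$.

Fix $t\in T(\delta)$. The ranges of the maps $\rho_n$ cover $A(\delta)$, so $f(\rho_0(t))=\rho_n(gt)$ for some $n\in\omega$ and $g\in\Gamma\cap N$. The set of $v\in T\rest C'$ with $f(\rho_0(v))=\rho_n(gv)$ is downward closed and belongs to $N$. By Fact \ref{fact}(2), it contains $T_x\rest C'$ for some $x<t$. It remains to show that $g\in Z$.

Choose $s,s'\in N$ above $x$ as in Claim \ref{overlap}. There are $u>s$ and $u'>s'$ in $T(\delta)$ with $\rho_0(u)=\rho_0(u')$. Take $h\in\Gamma\cap N$ with $hu=u'$, and note that $h\neq1$. By Fact \ref{fact}(2), there is $z<u$ such that $\rho_0(hv)=\rho_0(v)$ for all $v\in T_z\rest C$. Thus $h\in H$. By raising $z$, we may assume that $z\geq s$ and $hz\geq s'$. For $v\in T_z\rest C'$, both $v$ and $hv$ are then above $x$, and
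\[
\rho_n(ghv)=f(\rho_0(hv))=f(\rho_0(v))=\rho_n(gv).
\]
Since $C'$ is unbounded, $\rho_n(ghv)=\rho_n(gv)$ holds for all $v\in T_z\rest C$. So $n$ and $gz$ witness that $ghg^{-1}\in H$, and hence $g\in Z$.
\end{proof}

Since $A$ is almost Kurepa, there are $A$-names $\dot c_i$, for $i<\omega_2$, which are forced to be distinct branches of $A$. Lemma \ref{hom}(1) gives corresponding homomorphisms $f_i:A\rest C_i\longrightarrow A\rest C_i$, and we may assume that $C_i\subseteq C$. There are only $\aleph_1$ possible triples $(n,x,g)$ in Claim \ref{local}. So the same triple works for some $f_i$ and $f_j$ with $i\neq j$. Then $f_i$ and $f_j$ agree on $\rho_0[T_x\rest(C_i\cap C_j)]$. By Lemma \ref{hom}(2), this set contains a cone $A_y\rest(C_i\cap C_j)$. Therefore $y\Vdash\dot c_i=\dot c_j$, a contradiction.
\end{proof}

\end{document}
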